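\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\fb{\mathfrak{b}}
\newcommand\OO{\mathcal{O}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\dv{div}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Hochster's ideal membership problem]{On Hochster's ideal membership problem in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

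\begin{abstract}
Hochster proved that $(f_0\cdots f_n)^k\in(f_0^{k+1},\dots,f_n^{k+1})$ for $k=n$ whenever $f_0,\dots,f_n$ lie in a regular ring of dimension $n$. We study the least admissible exponent $k$ in characteristic zero. For forms of equal degree without a common zero, we prove that Hochster's exponent can be lowered if and only if $n\geq4$. The least exponent is exactly $3$ in four variables, and it is at most $n/2+O(\log n)$ in $n$ variables. For arbitrary elements of a regular ring containing $\Q$, we show that every $k\geq3(n+3)/5$ is admissible. Finally, we construct four ternary forms of degree $424$ for which the exponent $2$ fails. This answers a question of Hochster, Jeffries, KC and Singh.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_0,\dots,f_n$ be elements of a Noetherian ring $R$ of dimension $n$. Local cohomology vanishes above the dimension, so the containment
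\begin{equation}\label{main}
(f_0f_1\cdots f_n)^k\in(f_0^{k+1},f_1^{k+1},\dots,f_n^{k+1})
\end{equation}
holds for some $k$, and then for every larger $k$. For singular rings $k$ cannot be bounded in terms of $n$. For regular rings, Hochster deduced from the Brian\c con--Skoda theorem (\cite{SB}, \cite{LT}) that (\ref{main}) holds for $k=n$; see \cite[Section 1]{HJKS}. We call this \emph{Hochster's theorem}. Its sharpness was recently examined by Hochster, Jeffries, KC and Singh, who obtained the following results among others.
\begin{enumerate}
\item For general forms of equal degree in characteristic zero, $k=1$ suffices \cite[Theorem 2.1]{HJKS}.
\item In a regular ring of characteristic $p>0$, $k=p-1$ suffices \cite[Theorem 3.1]{HJKS}.
\item The exponent $n$ cannot be lowered if $n=2$ and the characteristic is not two \cite[Example 3.4]{HJKS}. For each $n\geq2$ it cannot be lowered in suitable positive characteristics \cite[Example 5.2]{HJKS}.
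\end{enumerate}
For $n\geq3$ the examples in (3) rely on the Frobenius map, and they say nothing about characteristic zero. The following question was left open. It has a positive answer for $d\leq3$ by \cite[Proposition 4.1]{HJKS}.

\begin{ques}[{\cite[Question 3.7]{HJKS}}]\label{QA}
Is $(f_0f_1f_2f_3)^2\in(f_0^3,f_1^3,f_2^3,f_3^3)$ for all forms $f_0,\dots,f_3\in\C[x_1,x_2,x_3]$ of a common degree $d$?
\end{ques}

The forms in (3) have equal degrees and no common zero in projective space. It is natural to ask what happens to this class of forms in characteristic zero, in any number of variables.

\begin{ques}\label{QB}
For which $n$ can Hochster's exponent be lowered for complex forms of equal degree without a common zero, and by how much?
\end{ques}

Hochster's theorem needs no grading, which leads to a last question.

\begin{ques}\label{QC}
For large $n$, is there an exponent smaller than $n$ which works in every regular ring of dimension $n$ containing $\Q$?
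\end{ques}

We shall prove that (\ref{main}) holds for the forms in Question \ref{QB} as soon as
$$
k\geq\min\Bigl\{\frac{3(n+1)}5,\ \frac{n+3}2+\ln n\Bigr\}
$$
(Theorem \ref{mainthm1}). In particular $k=3$ suffices in four variables. The answer to Question \ref{QA} is negative (Theorem \ref{mainthm3}). Hence the exponent can be lowered exactly when $n\geq4$, and the least exponents for $n=1,2,3,4$ are $1,2,3,3$ (Corollary \ref{classification}). The answer to Question \ref{QC} is positive: every $k\geq3(n+3)/5$ works (Theorem \ref{mainthm2}). What remains undecided is described in Remark \ref{limits}.

A failure of (\ref{main}) is dual to a relation among the powers $f_i^{k+1}$. For forms, this link with syzygies of low degree is due to \cite[Section 5]{HJKS}. In characteristic zero such a relation can be differentiated, as in the proof of the $abc$ theorem for polynomials \cite{St}, and this produces many syzygies of $f_0^k,\dots,f_n^k$. Our upper bounds come from showing that an almost complete intersection cannot have many independent small syzygies. The passage to arbitrary regular rings follows the idea of Lipman and Teissier \cite{LT} of extending a \v Cech cocycle to a birational model. We use a different open cover, chosen so that a Wronskian can be estimated along each possible pole.

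The paper has five further sections. In Section 2 we attach a local cohomology class to a relation and restate (\ref{main}) in terms of these classes. Section 3 contains two estimates for syzygies. We apply them to forms in Section 4 and to arbitrary regular rings in Section 5. In Section 6 we construct the counterexample in three variables from Klein's icosahedral forms and a Belyi map of degree $22$.

\section{Relations and their local cohomology classes}

In this section $R$ is either a regular local ring of dimension $n\geq1$ with maximal ideal $\m$, or a positively graded polynomial ring in $n$ variables over a field with irrelevant ideal $\m$. Let $f=(f_0,\dots,f_n)$ be nonzero elements, homogeneous in the graded case, which generate an $\m$-primary ideal. The \v Cech complex on $f$ computes $H^\bullet_\m(R)$, and its term of degree $n$ is $\bigoplus_iR[1/\prod_{j\neq i}f_j]$.

\begin{dfn}
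A \emph{relation} for $f$ is a tuple $A=(A_0,\dots,A_n)\in R^{n+1}$ such that $\sum_iA_i=0$ and $f_i\mid A_i$ for all $i$. It has \emph{exponent} $a$ if $f_i^a\mid A_i$ for all $i$. We write $\eta_f(A)\in H^n_\m(R)$ for the class of the cocycle
\begin{equation}\label{cocycle}
c_i:=(-1)^i\frac{A_i}{f_0f_1\cdots f_n},\qquad0\leq i\leq n.
\end{equation}
\end{dfn}

The map $\eta_f$ is $R$-linear. Suppose that the elements $f_i'=h_if_i$ also generate an $\m$-primary ideal and that $A$ is a relation for $f'$. Comparing the two \v Cech complexes gives
\begin{equation}\label{refine}
\eta_f(A)=h_0h_1\cdots h_n\,\eta_{f'}(A).
\end{equation}

\begin{lem}\label{duality}
1) We have $\eta_f(A)=0$ if and only if $(A_i/f_i)_i$ is an $R$-linear combination of the Koszul syzygies of $f$.

2) If the $f_j$ with $j\neq i$ form a system of parameters, then $\eta_f(A)=0$ if and only if $A_i/f_i\in(f_j\mid j\neq i)$.

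3) The containment (\ref{main}) fails if and only if $\eta_f(A)\neq0$ for some relation $A$ of exponent $k+1$.
\end{lem}

\begin{proof}
The Koszul cohomology of $f$ is supported at $\m$, and $H^j_\m(R)=0$ for $j\neq n$. Therefore the natural map
$$
H_1(f;R)\cong H^n(f;R)\longrightarrow H^n_\m(R)
$$
is an isomorphism onto $H^0(f;H^n_\m(R))$, the submodule killed by $f$. Up to sign it sends the class of $(A_i/f_i)_i$ to $\eta_f(A)$. This proves 1). Part 2) follows by projecting onto the \v Cech complex on the $f_j$ with $j\neq i$.

Now apply the isomorphism to $F=(f_0^{k+1},\dots,f_n^{k+1})$. The classes $\eta_F(A)$ fill out the submodule killed by $F$. By Matlis duality, the annihilator of that submodule is the ideal $(F)$. Since $(f_0\cdots f_n)^k\eta_F(A)=\eta_f(A)$ by (\ref{refine}), we obtain 3).
\end{proof}

\section{Syzygies of an almost complete intersection}

A syzygy of $F_0,\dots,F_n$ is a vector $u\in R^{n+1}$ with $\sum_iu_iF_i=0$. The following lemma is in the spirit of the structure theorems of Buchsbaum and Eisenbud \cite{BE}, but its proof uses only the Koszul complex.

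\begin{lem}\label{minors}
Let $R$ be a Noetherian ring and let $I=(F_0,\dots,F_n)$ be an ideal of grade $n$. If $u,v,w$ are syzygies of $F_0,\dots,F_n$, then every $3\times3$ minor of the matrix with rows $u,v,w$ lies in $I^2$.
\end{lem}

\begin{proof}
Let $(K_\bullet,\iota)$ be the Koszul complex, with $\iota(e_i)=F_i$. It is exact in degrees at least $2$. In particular, every cycle of degree $j\geq2$ lies in $IK_j$. Choose $\alpha,\beta,\gamma\in K_3$ with
$$
\iota\alpha=v\wedge w,\qquad\iota\beta=w\wedge u,\qquad\iota\gamma=u\wedge v.
$$
Put $\theta:=u\wedge v\wedge w$ and $\Gamma:=-u\wedge\alpha$. The elements $\Gamma$, $-v\wedge\beta$ and $-w\wedge\gamma$ all have boundary $\theta$, so they are congruent modulo $IK_4$.

Let $\iota_i$ be contraction with the $i$th dual basis vector. It anticommutes with $\iota$, whence
$$
-\iota(\iota_i\Gamma)=\iota_i\theta=\iota(u_i\alpha+v_i\beta+w_i\gamma).
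$$
Thus $\iota_i\Gamma+u_i\alpha+v_i\beta+w_i\gamma$ is a cycle, and it lies in $IK_3$. Multiplying on the left by $e_i$ and summing over $i$, we get
$$
4\Gamma+u\wedge\alpha+v\wedge\beta+w\wedge\gamma\in IK_4.
$$
The left-hand side is congruent to $4\Gamma-3\Gamma=\Gamma$. Hence $\theta=\iota\Gamma\in I^2K_3$. The coordinates of $\theta$ are the minors in question.
\end{proof}

For forms there is a second estimate, which is stronger when there are many syzygies.

\begin{lem}\label{bezout}
Let $K$ be algebraically closed, and let $F_0,\dots,F_n$ be forms of degree $e\geq1$ without a common zero in $\PP^{n-1}_K$. Suppose that they have $r\geq2$ syzygies, with entries homogeneous of degree $\delta$, which are linearly independent over the field of rational functions. Then $r\delta^{r-1}\geq e^{r-1}$.
\end{lem}

\begin{proof}
Choose a point $x$ at which the syzygies $v^{(1)},\dots,v^{(r)}$ take independent values. These values lie in the $n$-dimensional space $\{c\in K^{n+1}\mid\sum_ic_iF_i(x)=0\}$. Choose a complement to their span in that space, and change the basis of $K^{n+1}$ so that the last $n-r$ basis vectors span this complement. Then $F_{r+1},\dots,F_n$ vanish at $x$, and the truncated vectors $(v^{(j)}_0(x),\dots,v^{(j)}_r(x))$ are independent.

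Let $Z$ be an irreducible variety of dimension $r-1$ through $x$ on which $F_{r+1},\dots,F_n$ vanish. Then $F_0,\dots,F_r$ define a morphism $Z\to\PP^r$. Its graph $\Gamma\subset Z\times\PP^r$ satisfies the $r$ equations
$$
\sum_{i=0}^rv^{(j)}_iT_i=0,\qquad1\leq j\leq r.
$$
These equations cut out $\Gamma$ over a neighbourhood of $x$. So $\Gamma$ is an irreducible component of their zero set, of codimension $r$.

Let $h_1,h_2$ be the two hyperplane classes. The equations are sections of the globally generated bundle $\OO(\delta,1)$, and $h_2$ is nef. Hence the other components of the zero set contribute nonnegatively to the intersection product \cite[Section 12.2]{Fu}, and
$$
e^{r-1}\deg Z=\Gamma\cdot h_2^{r-1}\leq(\delta h_1+h_2)^r\cdot h_2^{r-1}=r\delta^{r-1}\deg Z.\qedhere
$$
\end{proof}

\section{Forms without a common zero}

Let $K$ be an algebraically closed field of characteristic zero and $R=K[x_1,\dots,x_n]$. Let $f_0,\dots,f_n$ be nonzero forms of degree $d\geq1$ without a common zero in $\PP^{n-1}$. Suppose that (\ref{main}) fails for some $k\geq1$. Then $k<n$ by Hochster's theorem.

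By Lemma \ref{duality} there is a relation $A$ of exponent $k+1$ with $\eta_f(A)\neq0$. We may assume that the $A_i$ are homogeneous of a common degree $D$. The class $\eta_f(A)$ has degree $D-(n+1)d$, and $H^n_\m(R)$ vanishes in degrees greater than $-n$. Hence
\begin{equation}\label{smallD}
D<(n+1)d.
\end{equation}
Let $\Lambda:=\{i\mid A_i\neq0\}$, and let $r$ be the rank of the Jacobian matrix $(\partial A_i/\partial x_p)$.

\begin{lem}\label{support}
We have $|\Lambda|\geq k+2$.
\end{lem}

\begin{proof}
Put $s:=|\Lambda|\geq2$ and suppose that $s\leq k+1$. Let $f_\Lambda=(f_i)_{i\in\Lambda}$, and let $J$ be the ideal that it generates. Adding $n+1-s$ forms to $J$ gives an ideal of height $n$, so $J$ has height $s$ or $s-1$. By Lemma \ref{duality}, it suffices for a contradiction to show that the class $u$ of $(A_i/f_i)_{i\in\Lambda}$ in $H_1(f_\Lambda;R)$ is zero.

If $J$ has height $s$, then $H_1(f_\Lambda;R)=0$. Otherwise $H_1(f_\Lambda;R)\cong\Ext^{s-1}_R(R/J,R)$. Each associated prime $\mathfrak p$ of this module contains $J$ and has height $s-1\leq k$. Hochster's theorem and Lemma \ref{duality}, applied to the $s$ elements $f_\Lambda$ of $R_{\mathfrak p}$, show that $u$ vanishes at $\mathfrak p$. Hence $u=0$.
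\end{proof}

\begin{lem}\label{rank}
Either $r=n$, or $r+1>(k+1)(k+2)/(n+1)$.
\end{lem}

\begin{proof}
Suppose that $r<n$. The rational map $[A_0:\cdots:A_n]$ has an image of dimension $r-1$. Let $Z$ be the normalization of an irreducible component of the closure of a general fibre, so that $\dim Z=n-r\geq1$. On $Z$ the $A_i$ with $i\in\Lambda$ are nonzero and proportional. They therefore have a common divisor $H$, and $H\geq(k+1)\dv f_i$ for each $i\in\Lambda$.

A prime divisor of $Z$ has dimension $n-r-1$, so any $n-r-1$ forms of positive degree have a common zero on it. As the $f_i$ have no common zero, at most $r+1$ of them vanish identically on it. Consequently
$$
(r+1)H\geq(k+1)\sum_{i\in\Lambda}\dv f_i.
$$
Taking degrees gives $(r+1)D\geq(k+1)|\Lambda|d$. Now use (\ref{smallD}) and Lemma \ref{support}.
\end{proof}

\begin{thm}\label{mainthm1}
Let $f_0,\dots,f_n$ be forms of the same positive degree in $n$ variables over a field of characteristic zero. Suppose that they have no common zero in $\PP^{n-1}$ over the algebraic closure. Then (\ref{main}) holds whenever
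$$
k\geq\frac{3(n+1)}5\qquad\text{or}\qquad k\geq\frac{n+3}2+\ln n.
$$
\end{thm}

\begin{proof}
We may extend the field. Suppose that (\ref{main}) fails, and keep the above notation. As $k<n$, either hypothesis forces $n\geq4$ and $k\geq3$.

Since $f_i^{k+1}\mid A_i$, the vectors
$$
\Bigl(f_i^{-k}\,\frac{\partial A_i}{\partial x_p}\Bigr)_{0\leq i\leq n},\qquad1\leq p\leq n,
$$
are syzygies of $f_0^k,\dots,f_n^k$. Their entries have degree $\delta:=D-1-kd$, and $r$ of them are linearly independent.

Assume first that $5k\geq3(n+1)$. Since $(k+1)(k+2)>5k$, we have $(k+1)(k+2)/(n+1)>3$. So $r\geq3$ by Lemma \ref{rank}. Some $3\times3$ minor is then nonzero, and Lemma \ref{minors} gives $3\delta\geq2kd$. Hence
$$
3D>5kd\geq3(n+1)d,
$$
contradicting (\ref{smallD}).

Assume next that $2k\geq n+3+2\ln n$. Then $k+2>(n+1)/2$, and Lemma \ref{rank} gives $k\leq2r$. In particular $r\geq2$. By Lemma \ref{bezout},
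$$
\frac\delta d\geq k\,r^{-1/(r-1)}\geq k-\frac{k\ln r}{r-1}\geq k-\frac{2r\ln r}{r-1}\geq k-2\ln n-2.
$$
Hence $D>(2k-2\ln n-2)d\geq(n+1)d$, which again contradicts (\ref{smallD}).
\end{proof}

\section{Regular rings containing the rational numbers}

Without a grading, degrees have to be replaced by valuations. We first pass to a convenient ring. The approximation step is the one used in \cite[Lemma 3.3]{HJKS}.

\begin{lem}\label{reduction}
Suppose that (\ref{main}) fails for $n+1$ elements of a regular ring of dimension at most $n$ containing $\Q$, with $k\geq1$. Then it fails in $K[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, for some algebraically closed field $K$ of characteristic zero, and for nonzero elements which generate an ideal primary to the maximal ideal.
\end{lem}

\begin{proof}
Localize at a prime at which (\ref{main}) fails. Completion, extension of the coefficient field and adjunction of variables are faithfully flat. So we may assume that the ring is $K[[x_1,\dots,x_n]]$. No $f_i$ is a unit.

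By the Krull intersection theorem, (\ref{main}) fails modulo some power $\m^N$. We may therefore change each $f_i$ by an element of $\m^N$. By prime avoidance, we can make the $f_i$ nonzero polynomials which generate an $\m$-primary ideal.
\end{proof}

Let $(R,\m)$ be the local ring of Lemma \ref{reduction}, with $n\geq2$. Let $A$ be a relation of exponent $k+1$ for $f$ with all $A_i\neq0$, and put $t:=5k/3$. By Hironaka's theorem \cite{Hi}, there is a projective birational morphism $Y\to\Spec R$, with $Y$ regular, and a simple normal crossings divisor $E\subset Y$ with the following property. Each of the ideals
$$
\m,\qquad(A_j),\qquad(f_j),\qquad(A_j^3,f_j^{5k})\qquad(0\leq j\leq n)
$$
pulls back to the ideal of a divisor supported on $E$.

At the generic point of a stratum of $E$, let $y_1,\dots,y_s$ be equations for the components of $E$ through it. The monomial valuations $v$ in $y_1,\dots,y_s$ form a cone $\mathbb R_{\geq0}^s$. On this cone the functions
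$$
\mu:=v(\m),\qquad w_j:=v(A_j),\qquad d_j:=v(f_j),\qquad\beta_j:=\min\{w_j,td_j\}
$$
are linear. Moreover $\beta_j$ coincides on the whole cone with one of $w_j$ and $td_j$, because one of $A_j^3$ and $f_j^{5k}$ generates the invertible ideal $(A_j^3,f_j^{5k})$ at that point. There are finitely many cones, and on each of them
\begin{equation}\label{basic}
w_j\geq(k+1)d_j,\qquad d_j\geq\mu.
\end{equation}

\begin{lem}\label{wronskian}
Suppose that $w_j-w_i$ and $w_l-w_i$ are linearly independent functions on one of these cones. Then, at every point of the cone,
$$
w_i+w_j+w_l\geq5k\min_md_m+2\mu.
$$
\end{lem}

\begin{proof}
We have
\begin{equation}\label{twoform}
A_iA_jA_l\;d\log(A_j/A_i)\wedge d\log(A_l/A_i)=\sum_{p<q}\Delta_{pq}\,dx_p\wedge dx_q,
\end{equation}
where $\Delta_{pq}$ is the minor in the columns $i,j,l$ of the matrix with rows $A$, $\partial A/\partial x_p$ and $\partial A/\partial x_q$. Dividing the $m$th column by $f_m^k$ turns these rows into syzygies of $f_0^k,\dots,f_n^k$. By Lemma \ref{minors},
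$$
\Delta_{pq}\in(f_if_jf_l)^k(f_0^k,\dots,f_n^k)^2.
$$
Hence $v(\Delta_{pq})\geq5k\min_md_m$.

Expand (\ref{twoform}) in a local basis of $\Omega^2_Y(\log E)$ built from the forms $d\log y_1,\dots,d\log y_s$ and the differentials of further coordinates. Each $A_m$ is a unit times a monomial in the $y$'s. By the independence hypothesis, one coefficient of the left-hand side is therefore $A_iA_jA_l$ times a unit. On the other hand $\m\OO_Y$ is generated by a monomial, so $dx_p\in\m\,\Omega^1_Y(\log E)$. Comparing the values of $v$ on that coefficient proves the lemma.
\end{proof}

\begin{prop}\label{vanishing}
If $5k\geq3(n+3)$, then $\eta_f(A)=0$.
\end{prop}

\begin{proof}
We have $k\geq3$, so $k+1\leq t$. Also
$$
\rho:=\frac3{k+1}+\frac{n-2}t<\frac{3(n+3)}{5k}\leq1.
$$
Fix $0<\varepsilon<1/2$ with $(1+\varepsilon)\rho<1$.

\smallskip
\emph{Step 1: the cover.} Choose rational numbers $\varepsilon_0,\dots,\varepsilon_n\in(0,\varepsilon)$ with the following property.
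\begin{itemize}
\item[$(*)$] Suppose that $\mu>0$ at a point of a cone, and that the numbers $\beta_j+\varepsilon_j\mu$ with $j\neq i$ are equal there. Then the functions $\beta_j$ with $j\neq i$ are affinely independent on that cone.
\end{itemize}
This is possible. An identity $\sum_jb_j\beta_j=0$ with $\sum_jb_j=0$ would give $\sum_jb_j\varepsilon_j=0$, so we only have to avoid finitely many hyperplanes.

Choose $N\geq1$ such that all $N\varepsilon_j$ are integers, and put
$$
\fb_j:=(A_j^3,f_j^{5k})^N\m^{3N\varepsilon_j}.
$$
Then $v(\fb_j)=3N(\beta_j+\varepsilon_j\mu)$. Let $Y'$ be the normalized blow-up of $Y$ along $\sum_j\fb_j\OO_Y$. This ideal is locally monomial, so the blow-up is toroidal. Hence every prime divisor of $Y'$ lying over $E$ is a monomial valuation in one of our cones.

Let $U_j\subset Y'$ be the open set on which $\fb_j$ generates $\sum_l\fb_l\OO_{Y'}$. The $U_j$ cover $Y'$. Moreover $U_j$ contains the preimage of $\{f_j\neq0\}$, because $\fb_j$ is the unit ideal there.

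\smallskip
\emph{Step 2: the function $c_i$ of (\ref{cocycle}) is regular on $\bigcap_{j\neq i}U_j$.} By normality, it suffices to show that $w_i\geq\sum_jd_j$ for each prime divisor $v$ which lies over $E$ and meets this open set. For such $v$ we have
\begin{equation}\label{tie}
\beta_j+\varepsilon_j\mu=\min_l(\beta_l+\varepsilon_l\mu)\qquad\text{for all }j\neq i.
\end{equation}

Suppose that $\mu=0$. Then some $d_l$ vanishes, since $(f)$ is $\m$-primary. So (\ref{tie}) and (\ref{basic}) give $d_j=0$ for all $j\neq i$, and the inequality is clear.

Otherwise rescale $v$ so that $\mu=1$, and put $b:=\min_l\beta_l$. Then $w_j\geq b$ and $d_j\geq b/t$ for all $j$, and $\beta_j<b+\varepsilon$ for $j\neq i$. Let $P$ be the set of $j\neq i$ such that $\beta_j=w_j$ on the whole cone.

If $|P|\geq3$, then by $(*)$ we may apply Lemma \ref{wronskian} to three indices in $P$. This gives
$$
3(b+\varepsilon)>5kb/t+2=3b+2,
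$$
which is false. So $|P|\leq2$.

For $j\in P$ we have $d_j\leq(b+\varepsilon)/(k+1)$, and for the other $j\neq i$ we have $d_j\leq(b+\varepsilon)/t$. Also $d_i\leq w_i/(k+1)$. Finally $b+\varepsilon\leq(1+\varepsilon)w_i$, since $w_i\geq b$ and $w_i\geq1$. As $k+1\leq t$, we conclude that
$$
\sum_jd_j\leq(1+\varepsilon)\rho\,w_i\leq w_i.
$$

\smallskip
\emph{Step 3: conclusion.} Let $Y''\to Y'$ be a resolution of singularities. Let $U$ be the punctured spectrum of $R$, and let $U''$ be its preimage in $Y''$. Since $R$ is regular, it has rational singularities. Thus $H^{n-1}(Y'',\OO)=0$, and
$$
H^n_\m(R)=H^{n-1}(U,\OO)\cong H^{n-1}(U'',\OO).
$$
By Step 2, the $c_i$ form a \v Cech $(n-1)$-cocycle for the cover $(U_j)$, and so define a class in $H^{n-1}(Y'',\OO)$. By Step 1, the restriction of this class to $U''$ is $\eta_f(A)$. Hence $\eta_f(A)=0$.
\end{proof}

\begin{thm}\label{mainthm2}
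Let $R$ be a regular ring of dimension at most $n$ containing $\Q$. Then (\ref{main}) holds for all $f_0,\dots,f_n\in R$ and all $k\geq3(n+3)/5$.
\end{thm}

\begin{proof}
By Hochster's theorem we may assume that $n\geq2$. Suppose that (\ref{main}) fails. Pass to the ring of Lemma \ref{reduction}, and use Lemma \ref{duality} to find a relation $A$ of exponent $k+1$ with $\eta_f(A)\neq0$.

Adding a multiple of $(f_if_j)^{k+1}$ to $A_i$ and subtracting it from $A_j$ does not change $\eta_f(A)$. So we may assume that all $A_i\neq0$. This contradicts Proposition \ref{vanishing}.
\end{proof}

\section{A counterexample in three variables}

We construct the example in two stages. First we find a relation with nonzero class in a weighted polynomial ring $S$. It falls short of having exponent $3$ because of three factors which occur only to the first power. Then we embed $S$ in a polynomial ring in which each of these factors acquires a cubic divisor.

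\begin{lem}\label{belyi}
There are squarefree and pairwise coprime complex binary forms $Q_1,F_1,Q_2,F_2,\Sigma,M,N$, of degrees $7,5,1,7,2,1,1$ respectively, such that
$$
Q_1F_1^3+Q_2F_2^3=\Sigma^9M^3N.
$$
\end{lem}

\begin{proof}
Consider the following permutations of $22$ letters:
$$\begin{aligned}
\sigma&=(1,2,3)(4,5,6)(7,8,9)(10,11,12)(13,14,15)(16,17,18)(19,20,21),\\
\tau&=(1,4,2)(5,7,10)(8,13,16)(3,19,22)(9,17,21).
\end{aligned}$$
They generate a transitive group. Applying $\tau$ first, we find
$$
\sigma\tau=(1,5,8,14,15,13,17,19,22)(3,20,21,7,11,12,10,6,4)(9,18,16)(2).
$$
The cycle types of $\tau$, $\sigma$ and $\sigma\tau$ are $(3^5,1^7)$, $(3^7,1)$ and $(9,9,3,1)$. There are $24$ cycles in all, so the corresponding cover of $\PP^1$ has genus zero. By Riemann's existence theorem \cite[Chapter 1]{LZ}, there is a rational function of degree $22$ whose fibres over $0,\infty,-1$ have these multiplicities. We write it as $Q_1F_1^3/Q_2F_2^3$.
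\end{proof}

Fix an affine coordinate $z$ on $\PP^1$ in which all zeros of these forms are finite, and evaluate binary forms accordingly. For each of the seven roots $\alpha$ of $F_2$, put
$$
b_\alpha:=\frac{M^2N\Sigma^4}{F_1F_2'}(\alpha)\neq0.
$$
The nonzero rational function $\sum_\alpha b_\alpha/(\alpha-z)$ has at most six finite zeros, whereas $Q_1$ has seven roots. So we can choose a linear factor $s$ of $Q_1$ such that
\begin{equation}\label{choice}
\sum_\alpha\frac{b_\alpha}{s(\alpha)}\neq0.
\end{equation}
Since $\Sigma$ is squarefree and prime to $s$, we may rescale $s$ and choose a linear form $r$ so that $\Sigma=s^2-r^2$.

\begin{dfn}
Let $S:=\C[s,r,T]$, where $\deg s=\deg r=1$ and $\deg T=2$. Let $\omega$ be a primitive cube root of unity, and put
$$
X:=\Sigma-T,\qquad G:=-\omega X-\omega^2T.
$$
We define
$$\begin{aligned}
p_0&:=XT(3G^3-\Sigma^3),&\qquad A_0&:=-M^3N(G^3+\Sigma^3)(3G^3-\Sigma^3)^3,\\
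p_1&:=sF_1G,&A_1&:=16G^3Q_1F_1^3,\\
p_2&:=F_2,&A_2&:=16G^3Q_2F_2^3,\\
p_3&:=M(3G^3+\Sigma^3),&A_3&:=-M^3N(\Sigma^3-G^3)(3G^3+\Sigma^3)^3.
\end{aligned}$$
\end{dfn}

Note that $S=\C[s,r,G]$ and $3XT=G^2-G\Sigma+\Sigma^2$. In particular $XT$ divides $G^3+\Sigma^3$, and $p_i\mid A_i$ for all $i$. The identity
$$
(x+y)(3x-y)^3+(y-x)(3x+y)^3=16xy^3,
$$
with $x=G^3$ and $y=\Sigma^3$, together with Lemma \ref{belyi}, gives $\sum_iA_i=0$. The $A_i$ have degree $28$, and $p_0,p_1,p_2,p_3$ have degrees $10,8,7,7$.

\begin{lem}\label{socle}
The elements $p_0,p_1,p_2$ form a system of parameters of $S$, and $\eta_p(A)$ is a nonzero element of the socle of $H^3_{S_+}(S)$.
\end{lem}

\begin{proof}
We have
$$
3p_0=\Sigma^5\chi(G/\Sigma),\qquad\text{where }\chi(\gamma):=(\gamma^2-\gamma+1)(3\gamma^3-1).
$$
Consider a common zero of $p_0,p_1,p_2$. If $sF_1=0$ there, then $s=r=0$, and $p_0=G^5$ gives $G=0$. If $G=0$, then $p_0=0$ gives $\Sigma=0$, and $F_2=0$ gives $s=r=0$. This proves the first claim.

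The class $\eta_p(A)$ has degree $28-32=-4$, which is the top degree of $H^3_{S_+}(S)$. By Lemma \ref{duality}, it remains to show that $A_3/p_3\notin(p_0,p_1,p_2)$.

We use a residue functional of Euler--Jacobi type. Let $\gamma$ run over the five distinct roots of $\chi$. For $P\in S$ of degree $21$, put
$$
\lambda(P):=\sum_{\alpha,\gamma}\frac{(P/p_1)\big|_{z=\alpha,\ G=\gamma\Sigma(\alpha)}}{F_2'(\alpha)\,\Sigma(\alpha)^4\,\chi'(\gamma)}.
$$
Clearly $\lambda$ kills the multiples of $p_0$ and of $p_2$. If $b$ is a binary form of degree $13-2j$, then
$$
\lambda(p_1G^jb)=\sum_\gamma\frac{\gamma^j}{\chi'(\gamma)}\cdot\sum_\alpha\frac{(\Sigma^{j-4}b)(\alpha)}{F_2'(\alpha)}.
$$
The first factor vanishes for $j\leq3$. The second vanishes for $j\geq4$, since $\Sigma^{j-4}b$ then has degree $5=\deg F_2-2$. So $\lambda$ kills the multiples of $p_1$ as well.

Finally,
$$
\lambda(A_3/p_3)=-\sum_\alpha\frac{b_\alpha}{s(\alpha)}\cdot\sum_\gamma\frac{(1-\gamma^3)(3\gamma^3+1)^2}{\gamma\chi'(\gamma)}.
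$$
In the last sum, a root of $\gamma^2-\gamma+1$ contributes $-2/(\gamma-2)$, and these two terms add up to $2$. A root of $3\gamma^3-1$ contributes $2(\gamma+1)/3$, and these three terms also add up to $2$. The sum is therefore $4$, and $\lambda(A_3/p_3)\neq0$ by (\ref{choice}).
\end{proof}

We recall a theorem of Klein \cite{Kl}. The invariant ring $B\subset\C[u,v]$ of the binary icosahedral group is generated by forms $q,t,r$ of degrees $12,20,30$. After rescaling, their only relation is
$$
r^2+t^3=q^5.
$$
Let $R:=\C[u,v,w]$ with its standard grading, and define
$$
s:=\tfrac18\bigl(3w^{30}-10w^{18}q+15w^6q^2\bigr),\qquad T:=t^3,\qquad\pi:=w^{12}-q.
$$
The elements $s,r,T$ form a homogeneous system of parameters of $R$. We use them to identify $S$ with a subring of $R$. Then $R$ is a free $S$-module, and degrees in $S$ are multiplied by $30$. A direct expansion gives
\begin{equation}\label{cubes}
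X=s^2-q^5=\tfrac1{64}\,\pi^3\bigl(9w^{24}-33w^{12}q+64q^2\bigr).
\end{equation}
Thus $s$, $X$ and $T$ are divisible by the cubes of $w^2$, $\pi$ and $t$ respectively.

\begin{lem}\label{icosahedral}
The element $h:=(s/w^2)(X/\pi)(T/t)$ does not lie in $(s,r,T)R$.
\end{lem}

\begin{proof}
Since $s,r,T$ is a regular sequence, $h\in(s,r,T)R$ would imply $X/\pi\in(w^2,r,t)R$. Setting $w=0$ would give $q^4\in(r,t)\C[u,v]$. Averaging over the group, we would get $q^4\in(r,t)B$. This is impossible, because $B/(r,t)=\C[q]/(q^5)$.
\end{proof}

\begin{thm}\label{mainthm3}
There are forms $f_0,f_1,f_2,f_3$ of degree $424$ in three variables over $\C$, without a common zero in $\PP^2$, such that
$$
(f_0f_1f_2f_3)^2\notin(f_0^3,f_1^3,f_2^3,f_3^3).
$$
\end{thm}

\begin{proof}
In $R$ put
$$
g_0:=\pi t\,(3G^3-\Sigma^3),\qquad g_1:=w^2F_1G,\qquad g_2:=p_2,\qquad g_3:=p_3.
$$
These forms have degrees $212,212,210,210$. Since $g_i\mid p_i$, the forms $g_0,g_1,g_2$ are a system of parameters. By (\ref{cubes}), $A$ is a relation of exponent $3$ for $g$. By (\ref{refine}),
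$$
\eta_g(A)=h\,\eta_p(A)\qquad\text{in }H^3_\m(R)=H^3_{S_+}(S)\otimes_SR.
$$
By Lemma \ref{socle} and flatness, the annihilator of $\eta_p(A)$ in $R$ is $(s,r,T)R$. So $\eta_g(A)\neq0$ by Lemma \ref{icosahedral}. This class has degree $840-844=-4$.

It remains to make the degrees equal. Replace $u,v,w$ by their squares, which is a faithfully flat base change. The $g_i$ now have degrees $424,424,420,420$, and $\eta_g(A)$ is a nonzero class of degree $-8$.

The socle of $H^3_\m(R)$ lies in degree $-3$. Hence a general quartic form $\phi$ satisfies $\phi\,\eta_g(A)\neq0$. A general $\phi$ also avoids the finitely many common zeros of $g_0$ and $g_1$ in $\PP^2$. Therefore
$$
f:=(g_0,\ g_1,\ \phi g_2,\ \phi g_3)
$$
consists of forms of degree $424$ without a common zero. Moreover $\phi^3A$ is a relation of exponent $3$ for $f$. By (\ref{refine}),
$$
\eta_f(\phi^3A)=\phi^2\eta_f(\phi A)=\eta_g(\phi A)=\phi\,\eta_g(A)\neq0.
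$$
The theorem now follows from Lemma \ref{duality}.
\end{proof}

\begin{cor}\label{classification}
Let $\kappa(n)$ be the least $k$ such that (\ref{main}) holds for all complex forms $f_0,\dots,f_n$ in $n$ variables which have the same positive degree and no common zero in $\PP^{n-1}$. Then
$$
\kappa(1)=1,\qquad\kappa(2)=2,\qquad\kappa(3)=\kappa(4)=3.
$$
Moreover $\kappa(n)<n$ if and only if $n\geq4$, and $\kappa(n)\leq\lceil(n+3)/2+\ln n\rceil$ for all $n$.
\end{cor}

\begin{proof}
The upper bounds follow from Hochster's theorem and Theorem \ref{mainthm1}, because $n-1\geq3(n+1)/5$ for $n\geq4$. The lower bound is trivial for $n=1$. It is \cite[Example 3.4]{HJKS} for $n=2$, and Theorem \ref{mainthm3} for $n=3$. For $n=4$, adjoin a variable $x$ and the form $f_4=x^{424}$ to the example of Theorem \ref{mainthm3}. Comparing the coefficients of $x^{848}$ shows that (\ref{main}) still fails for $k=2$.
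\end{proof}

\begin{rem}\label{limits}
By \cite[Example 5.2]{HJKS}, neither Theorem \ref{mainthm1} nor Theorem \ref{mainthm2} holds in all characteristics. In characteristic zero, we have not decided whether $k=3$ suffices for arbitrary elements of a four-dimensional regular ring, or for four-variable forms with a common zero. Nor have we determined $\kappa(n)$ for $n\geq5$. The coefficient $1/2$ in Theorem \ref{mainthm1} is the limit of the argument of Section 4. That argument rules out relations by their degree, and the Koszul relations, of degree $2(k+1)d$, satisfy (\ref{smallD}) once $2(k+1)<n+1$.
\end{rem}

\end{document}
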